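\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ra}{\rightarrow}
\newcommand{\isom}{\simeq}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\hF}{\hat{F}}
\newcommand{\bS}{\bar{S}}
\newcommand{\bT}{\bar{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title[Convergence of the free group modulo random relations]{A short proof that the free group on $n$ generators modulo $n+u$ random relations converges}
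\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wood proved that the free profinite group on $n$ generators modulo $n+u$ Haar random relations converges in distribution as $n\ra\infty$. We give a short proof, based on an inequality for the M\"obius function of normal subgroups and a first moment bound on the number of generators, which needs no finite group theory beyond the isomorphism theorems. We then recover their product formula for the limit.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix an integer $u$. For each positive integer $n\geq -u$, let $X_{u,n}$ be the quotient of the free profinite group $\hF_n$ of rank $n$ by the closed normal subgroup generated by $n+u$ independent Haar random elements. Liu and Wood \cite{LW} proved that these random groups have a limit as $n\ra\infty$. In this paper we give a short and elementary proof of their theorem.

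The limit is taken in the following space. For a set $S$ of finite groups, write $\bS$ for its closure under subgroups, quotients and finite direct products, and $G^{\bS}$ for the pro-$\bS$ completion of a profinite group $G$. The points of $\cP$ are the profinite groups $G$, up to isomorphism, for which $G^{\bS}$ is finite whenever $S$ is finite. A basis for the topology of $\cP$ consists of the countably many sets
$$
U_{S,H}=\{G\in\cP \mid G^{\bS}\isom H\},
$$
with $S$ and $H$ finite. Let $\mu_{u,n}$ be the distribution of $X_{u,n}$ on $\cP$.

\begin{theorem}[{\cite[Theorem 1.1]{LW}}]\label{T:Main}
For every integer $u$, the measures $\mu_{u,n}$ converge weakly, as $n\ra\infty$, to a Borel probability measure $\mu_u$ on $\cP$.
\end{theorem}

Our proof gives $\mu_u(U_{S,H})$ as the absolutely convergent series in Equation~\eqref{E:series}. Afterwards we recover the product formula of Liu and Wood for $\mu_u$, along with their stronger form of convergence in which $S$ may be infinite (Theorem~\ref{T:product}).

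The measures $\mu_u$ are non-abelian analogs of the distributions of Cohen and Lenstra \cite{CL}, which Friedman and Washington \cite{FW} obtained from cokernels of random matrices. Dunfield and Thurston \cite{DT} had earlier studied the number of surjections from a randomly presented group to a fixed finite group. More recently, Pagano and Shusterman \cite{PS} showed that a $\mu_u$-random group is almost surely finitely presented, and Jung and Lee \cite{JL} showed that many other kinds of random relations lead to $\mu_u$. Both of these recent papers take Theorem~\ref{T:Main} as an input.

There are two things to prove: that $\mu_{u,n}(U_{S,H})$ has a limit, and that for fixed $S$ these limits sum to $1$. Liu and Wood obtain the first by an exact computation. They decompose a quotient of the relation subgroup into irreducible factors, and determine the multiplicities of the abelian and the non-abelian factors \cite[Sections 4--8]{LW}. For the second, they develop a theory of chief factor pairs, use it to bound their formulas from below, and induct on the orders of the groups in $S$ \cite[Sections 6 and 9]{LW}.

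The other route we know to Theorem~\ref{T:Main}, and the one closest to ours, is the solution of the moment problem by Sawin and Wood \cite{SW}, which followed a uniqueness theorem of Sawin \cite{Sawin}. They construct a measure from its moments by M\"obius inversion, and the series \eqref{E:series} is their formula for the moments $|E|^{-u}$. To control such series they evaluate the M\"obius function, using the structure theory of complemented modular lattices. They then exchange sums and limits by an induction along a chain of formations with semisimple steps. Their theorem is far more general than Theorem~\ref{T:Main}, and we do not reprove it.

We treat each of the two parts with a single estimate. Sections~\ref{S:notation}--\ref{S:setup} contain notation, the formulas for $\mu_u$, and a counting identity. In Section~\ref{S:index} we note that if the groups in $S$ have order at most $\ell$, then in every group of $\bS$ the chief factors have order at most $\ell$ and the maximal subgroups have index at most $\ell$. In Section~\ref{S:limit} we prove that the limits exist. The idea is to avoid evaluating the M\"obius function or describing the groups on which it is non-zero. Instead, we bound the sum of the absolute values of the terms inside the finite group $(\hF_n)^{\bS}$, by a product which stays bounded as $n$ grows. In Section~\ref{S:mass} we prove that no mass escapes. A group in $\bS$ needs no more generators than it has homomorphisms to the symmetric group $\Sym(\ell)$, and the expected number of these homomorphisms is bounded, so Markov's inequality suffices. The proof is finished in Section~\ref{S:mainproof}. It never distinguishes abelian from non-abelian factors, and it involves no induction on $S$. Section~\ref{S:product}, which is not needed for Theorem~\ref{T:Main}, derives the product formula by a shortened form of the computation in \cite{LW}.

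Several ingredients are old. M\"obius inversion for generation probabilities goes back to P.~Hall \cite{PHall}, and counting subgroups through permutation representations to M.~Hall \cite{MHall}. The bound on chief factors is classical (see \cite[Chapter 5]{Neumann}, and \cite{KKSW} for general algebras). The proof of Lemma~\ref{L:mobius} starts from Rota's crosscut theorem \cite{Rota} in its M\"obius algebra form \cite{Greene}, and the inequality itself is closely related to Rota's broken circuit theorem. The correspondence with minimal extensions in Corollary~\ref{C:count} appears in \cite{LW} and in work of Kionke and Vannacci \cite{KV}. Moments are also used to bound the number of generators in \cite{PS}, where a much deeper bound, independent of $S$, is obtained from crown theory and the classification of finite simple groups. Our contribution is to show that the two estimates above are enough for Theorem~\ref{T:Main}. We prove everything that we need from these sources.

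\section{Notation and preliminaries}\label{S:notation}

\subsection{Notation}
Sets of groups are sets of isomorphism classes, and homomorphisms of profinite groups are continuous. We write $\Sur(G,H)$ for the set of surjective homomorphisms $G\ra H$, and $d(G)$ for the least number of generators of $G$. The symbol $\one_{P}$ is $1$ if the statement $P$ holds and $0$ otherwise.

\subsection{Normal subgroups}
Let $G$ be a finite group. For normal subgroups $M,N$ of $G$, we write $M\prec N$ if $M<N$ and no normal subgroup of $G$ lies strictly between them. Sums over $K\leq N$ always run over normal subgroups $K$ of $G$. The M\"obius function $\nu_G(K,N)$ of the poset of normal subgroups is defined recursively by requiring that
\begin{equation}\label{E:mobius}
\one_{L=N}=\sum_{K\leq N}\nu_G(K,N)\one_{L\leq K}
\end{equation}
for all normal subgroups $L,N$. The recursion for $\nu_G(K,N)$ involves only subgroups between $K$ and $N$, so $\nu_G(K,N)=\nu_{G/K}(1,N/K)$.

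\subsection{Completions and groups of level $S$}\label{SS:level}
As in \cite{LW}, the groups in $\bS$ are said to have \emph{level $S$}, and $S_\ell$ is the set of groups of order at most $\ell$. The completion $G^{\bS}$ is the quotient of $G$ by the intersection of the kernels of all homomorphisms to level $S$ groups. When it is finite, it is the largest level $S$ quotient of $G$. If $S\subset T$, then $(G^{\bT})^{\bS}=G^{\bS}$.

We recall why $(\hF_n)^{\bS}$ is finite for finite $S$. There are finitely many homomorphisms from $\hF_n$ to members of $S$, so the intersection $W$ of their kernels is open. Consider the finite groups $A$ such that every homomorphism $\hF_n\ra A$ kills $W$. This class contains $S$ and is closed under subgroups and products. It is closed under quotients because homomorphisms from $\hF_n$ lift. Hence it contains $\bS$, and $(\hF_n)^{\bS}=\hF_n/W$. It follows that $X_{u,n}\in\cP$, and that for each $k$ only finitely many level $S$ groups $H$ have $d(H)\leq k$.

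\subsection{Minimal $H$-extensions}
A \emph{minimal $H$-extension} is a pair $(E,\pi)$, where $E$ is a finite group and $\pi:E\ra H$ is a surjection with $1\prec\ker\pi$. Isomorphisms of such pairs are required to commute with the maps to $H$, and $\Aut_H(E,\pi)$ is the resulting automorphism group. We let $\cE(S,H)$ be the set of isomorphism classes of minimal $H$-extensions with $E$ of level $S$.

\subsection{Facts from probability}\label{SS:prob}
Besides Markov's inequality, Fatou's lemma and dominated convergence, we use three textbook results (see \cite{Billingsley}).
\begin{enumerate}
\item (Scheff\'e) If probability distributions on a countable set converge at each point to a probability distribution, then they converge on each subset.
\item (Kolmogorov) Let $v_\ell$ be probability distributions on countable sets $\Omega_\ell$, for $\ell\geq1$, and let $q_\ell:\Omega_{\ell+1}\ra\Omega_\ell$ push $v_{\ell+1}$ forward to $v_\ell$. Then there is a random sequence $(\omega_\ell)$ such that $\omega_\ell$ has distribution $v_\ell$ and $q_\ell(\omega_{\ell+1})=\omega_\ell$ for all $\ell$.
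\item (Portmanteau) If Borel probability measures satisfy $\liminf_n\mu_n(U)\geq\mu(U)$ for all open $U$, then $\mu_n$ converges weakly to $\mu$.
\end{enumerate}

\section{Formulas for $\mu_u$}\label{S:formulas}

\subsection{The series}
For finite groups $H$ and $E$, put
$$
a(H,E)=\sum_{\substack{N\unlhd E\\ E/N\isom H}}\nu_E(1,N).
$$
For finite $S$ and $H$ of level $S$, we will show that $\mu_u(U_{S,H})$ is equal to
\begin{equation}\label{E:series}
v(S,H):=\sum_{E\in\bS}\frac{a(H,E)}{|\Aut(E)||E|^u}.
\end{equation}
When $H$ does not have level $S$, the set $U_{S,H}$ is empty.

\subsection{The product}
The notation of this subsection is used again only in Section~\ref{S:product}. Let $\cA_H$ be the set of isomorphism classes of simple $H$-modules, and $\cN$ the set of finite non-abelian groups. For $G\in\cA_H$, let $h_G$ be the order of the finite field $\End_H(G)$. The kernel of a minimal $H$-extension is either an element of $\cN$ or, with the conjugation action, an element of $\cA_H$. For $G\in\cA_H\cup\cN$ put
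$$
w(S,H,G)=\frac{1}{|G|^u}\sum_{\substack{(E,\pi)\in\cE(S,H)\\ \ker\pi\isom G}}\frac{1}{|\Aut_H(E,\pi)|},
$$
where for $G\in\cA_H$ the isomorphism is one of $H$-modules. This sum is finite, since $|E|=|G||H|$.

\begin{theorem}[{\cite[Sections 3 and 11]{LW}}]\label{T:product}
Let $S$ be any set of finite groups, $H$ a group of level $S$, and $V_{S,H}=\{X\in\cP\mid X^{\bS}\isom H\}$. Then $\mu_{u,n}(V_{S,H})\ra\mu_u(V_{S,H})$ as $n\ra\infty$, and
\begin{equation}\label{E:product}
\mu_u(V_{S,H})=\frac{1}{|\Aut(H)||H|^u}\prod_{G\in\cA_H}\prod_{i=1}^{\infty}\Bigl(1-\frac{h_G-1}{h_G^{i}}\,w(S,H,G)\Bigr)\prod_{G\in\cN}e^{-w(S,H,G)}.
\end{equation}
\end{theorem}

The quantity $|G|^{-u}\lambda(S,H,G)$ of \cite{LW} is $(h_G-1)w(S,H,G)$ for abelian $G$ and $w(S,H,G)$ for non-abelian $G$, so this is their formula.

\section{Setup of the proof}\label{S:setup}

From here through Section~\ref{S:mass}, we fix a finite set $S$ of finite groups and a positive integer $\ell$ with $S\subset S_\ell$. Let $F$ be the finite group $(\hF_n)^{\bS}$. Homomorphisms from $F$ to a level $S$ group $E$ correspond to $n$-tuples in $E$.

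The relations defining $X_{u,n}$ map to $n+u$ independent uniform elements of $F$. Let $R$ be the normal subgroup they generate, so that $(X_{u,n})^{\bS}=F/R$. For each normal subgroup $K$ of $F$,
\begin{equation}\label{E:contain}
\Prob(R\leq K)=[F:K]^{-n-u}.
\end{equation}

For a finite group $E$, let $g_n(E)=|\Sur(\hF_n,E)|/|E|^n$ be the probability that $n$ independent uniform elements generate $E$. A given proper subgroup contains all of them with probability at most $2^{-n}$, so $g_n(E)\ra1$. A given surjection $\hF_n\ra E$ kills the relations with probability $|E|^{-n-u}$, and so
\begin{equation}\label{E:moment}
\E\,|\Sur(X_{u,n},E)|=g_n(E)|E|^{-u}\leq|E|^{-u}.
\end{equation}
If $E$ has level $S$, then exactly $g_n(E)|E|^n/|\Aut(E)|$ normal subgroups $K$ of $F$ have $F/K\isom E$. Thus for every real function $f$ on $\bS$,
\begin{equation}\label{E:regroup}
\sum_{K\unlhd F}\frac{f(F/K)}{[F:K]^{n+u}}=\sum_{E\in\bS}\frac{f(E)}{|\Aut(E)||E|^u}\,g_n(E),
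\end{equation}
where only finitely many terms on the right are non-zero.

\section{Bounding indices in groups of level $S$}\label{S:index}

The next lemma is all that we need to know about the structure of level $S$ groups.

\begin{lemma}\label{L:index}
Let $G$ have level $S$. Suppose either that $M\prec N$ are normal subgroups of $G$, or that $N=G$ and $M$ is a maximal subgroup of $G$. Then $[N:M]\leq\ell$.
\end{lemma}

\begin{proof}
There is a chain $1=G_0\leq\dots\leq G_r=G$ of normal subgroups of $G$ with every $[G_i:G_{i-1}]\leq\ell$. Indeed, the groups in $S$ have such chains, and such chains can be intersected with a subgroup, mapped to a quotient, and concatenated in a direct product. Put $N_i=N\cap G_i$, and take the least $i$ with $N_i\not\leq M$. In both cases $N_iM=N$ by the maximality of $M$, so
$$
[N:M]=[N_i:N_i\cap M]\leq[N_i:N_{i-1}]\leq\ell.
$$
\end{proof}

\begin{corollary}\label{C:count}
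Let $H$ have level $S$. Then $\cE(S,H)$ is finite. Moreover, there is a constant $c=c(u,S,H)$ such that, for all $n$ and all $N\unlhd F$ with $F/N\isom H$,
$$
\sum_{M\prec N}[N:M]^{-n-u}\leq c.
$$
\end{corollary}

\begin{proof}
Lemma~\ref{L:index} gives $|E|\leq\ell|H|$ for $(E,\pi)\in\cE(S,H)$, so this set is finite. Fix a surjection $\rho:F\ra H$ with kernel $N$. If $M\prec N$, then $F/M\ra H$ is a minimal $H$-extension. So $M$ is the kernel of a homomorphism $\phi:F\ra E$ with $\pi\phi=\rho$, for some $(E,\pi)\in\cE(S,H)$ with $|\ker\pi|=[N:M]$. For each $(E,\pi)$ there are exactly $|\ker\pi|^n$ homomorphisms $\phi$ with $\pi\phi=\rho$, as each of the $n$ generators must go to a prescribed fiber of $\pi$. We may therefore take $c=\sum_{(E,\pi)\in\cE(S,H)}|\ker\pi|^{-u}$.
\end{proof}

\section{Convergence of $\mu_{u,n}$ on basic open sets}\label{S:limit}

In this section we prove the first half of Theorem~\ref{T:Main}.

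\begin{theorem}\label{T:limit}
For each $H$ of level $S$, the series \eqref{E:series} converges absolutely, and
$$
\lim_{n\ra\infty}\mu_{u,n}(U_{S,H})=v(S,H).
$$
\end{theorem}

The estimate behind it holds in every finite group.

\begin{lemma}\label{L:mobius}
Let $N$ be a normal subgroup of a finite group $G$, and $t$ a real number. Then
$$
\sum_{K\leq N}|\nu_G(K,N)|\,[N:K]^{-t}\leq\prod_{M\prec N}\bigl(1+[N:M]^{-t}\bigr).
$$
\end{lemma}

\begin{proof}
Consider real functions on the set of normal subgroups $L$ of $G$ contained in $N$. By triangularity, the functions $e_K(L)=\one_{L\leq K}$, for $K$ in the same set, form a basis. Define a norm by
$$
\Bigl\|\sum_K c_Ke_K\Bigr\|=\sum_K|c_K|\,[N:K]^{-t}.
$$
We have $L=N$ exactly when $L$ lies in no $M\prec N$, so Equation~\eqref{E:mobius} gives
$$
\sum_{K\leq N}\nu_G(K,N)e_K=\prod_{M\prec N}(1-e_M).
$$
We must bound the norm of this function. The constant function $1=e_N$ has norm $1$, so it suffices to show that multiplication by $1-e_M$ increases norms by a factor of at most $1+[N:M]^{-t}$. By the triangle inequality we can check this on each $e_K$, where
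$$
(1-e_M)e_K=e_K-e_{K\cap M}.
$$
If $K\leq M$, this is zero. Otherwise $KM=N$, so $[K:K\cap M]=[N:M]$, and the norm is exactly $(1+[N:M]^{-t})\|e_K\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:limit}]
Take $G=F$ and $L=R$ in Equation~\eqref{E:mobius}, and sum over the $N$ with $F/N\isom H$. This gives
$$
\one_{F/R\isom H}=\sum_{K\unlhd F}a(H,F/K)\one_{R\leq K}.
$$
Taking expectations and using Equations~\eqref{E:contain} and \eqref{E:regroup}, we obtain
\begin{equation}\label{E:fixedn}
\mu_{u,n}(U_{S,H})=\sum_{E\in\bS}\frac{a(H,E)}{|\Aut(E)||E|^u}\,g_n(E).
\end{equation}
Next we apply Equation~\eqref{E:regroup} to $f(E)=|a(H,E)|$, and find
$$
\sum_{E\in\bS}\frac{|a(H,E)|}{|\Aut(E)||E|^u}\,g_n(E)
\leq\frac{1}{|H|^{n+u}}\sum_{\substack{N\unlhd F\\ F/N\isom H}}\ \sum_{K\leq N}\frac{|\nu_F(K,N)|}{[N:K]^{n+u}}
\leq\frac{e^{c}}{|H|^{u}}.
$$
For the last step, there are at most $|H|^n$ subgroups $N$, and each inner sum is at most $e^c$ by Lemma~\ref{L:mobius}, the inequality $1+x\leq e^x$, and Corollary~\ref{C:count}. The bound does not depend on $n$, and $g_n(E)\ra1$, so the series \eqref{E:series} converges absolutely by Fatou's lemma. Since $0\leq g_n(E)\leq1$, dominated convergence now lets us take $n\ra\infty$ term by term in Equation~\eqref{E:fixedn}.
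\end{proof}

\section{Total mass of the limit}\label{S:mass}

The second half of Theorem~\ref{T:Main} is that no mass escapes.

\begin{theorem}\label{T:mass}
We have $\sum_{H\in\bS}v(S,H)=1$.
\end{theorem}

\begin{lemma}\label{L:gens}
If $G$ has level $S$, then $d(G)\leq|\Hom(G,\Sym(\ell))|$.
\end{lemma}

\begin{proof}
Choose one element outside each maximal subgroup of $G$. These elements generate $G$, so $d(G)$ is at most the number of maximal subgroups. A maximal subgroup has index at most $\ell$ by Lemma~\ref{L:index}. It is therefore the stabilizer of $1$ in some action of $G$ on $\{1,\dots,\ell\}$, namely the action on its cosets with fixed points added. Different subgroups come from different actions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mass}]
We sort homomorphisms by their images. Lemma~\ref{L:gens} and Equation~\eqref{E:moment} give
$$
\E\,d(F/R)\leq\sum_{B}\E\,|\Sur(X_{u,n},B)|\leq\sum_{B}|B|^{-u}=:C,
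$$
where $B$ runs over all subgroups of $\Sym(\ell)$. By Markov's inequality, for all $k\geq1$ and all $n$,
$$
1-\frac{C}{k}\leq\sum_{\substack{H\in\bS\\ d(H)\leq k}}\mu_{u,n}(U_{S,H})\leq1.
$$
This sum is finite by Section~\ref{SS:level}. Let $n\ra\infty$ using Theorem~\ref{T:limit}, and then let $k\ra\infty$.
\end{proof}

\section{Proof of Theorem~\ref{T:Main}}\label{S:mainproof}

It remains to assemble the limits for the various $S$ into one measure.

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Write $G^{(\ell)}$ for $G^{\bS_\ell}$. By Theorems~\ref{T:limit} and \ref{T:mass}, the distribution of $(X_{u,n})^{(\ell)}$ on the countable set $\bS_\ell$ converges pointwise to the probability distribution $v_\ell=v(S_\ell,\cdot)$. By Scheff\'e's lemma it converges on every subset. Since $(G^{(\ell+1)})^{(\ell)}=G^{(\ell)}$, it follows that $H\mapsto H^{(\ell)}$ pushes $v_{\ell+1}$ forward to $v_\ell$. Kolmogorov's theorem then gives a random sequence of finite groups $H_\ell$, with distributions $v_\ell$, such that $(H_{\ell+1})^{(\ell)}\isom H_\ell$ for all $\ell$.

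Choose surjections $H_{\ell+1}\ra H_\ell$ inducing these isomorphisms, and let $X=\varprojlim H_\ell$. A homomorphism from $X$ to a level $S_\ell$ group factors through some $H_m$ with $m\geq\ell$, and then successively through $H_{m-1},\dots,H_\ell$. Thus $X^{(\ell)}=H_\ell$. Any finite $S$ is contained in some $S_\ell$, and then $X^{\bS}=(H_\ell)^{\bS}$. So $X\in\cP$, and each event $X\in U_{S,H}$ is measurable. As there are countably many basic open sets, the distribution of $X$ is a Borel probability measure on $\cP$. We call it $\mu_u$.

Let $U\subset\cP$ be open, and let $U_\ell$ be the union of those sets $U_{S_\ell,H}$ that are contained in $U$. When $S\subset S_\ell$, each $U_{S,H}$ is a union of sets $U_{S_\ell,H'}$, so the $U_\ell$ increase to $U$. By the convergence on subsets of $\bS_\ell$,
$$
\liminf_{n\ra\infty}\mu_{u,n}(U)\geq\lim_{n\ra\infty}\mu_{u,n}(U_\ell)=\mu_u(U_\ell).
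$$
Letting $\ell\ra\infty$ gives $\liminf_n\mu_{u,n}(U)\geq\mu_u(U)$, which proves weak convergence. The convergence on subsets of $\bS_\ell$ also shows that $\mu_u(U_{S,H})=\lim_n\mu_{u,n}(U_{S,H})=v(S,H)$ for every finite $S$ and every $H$ of level $S$.
\end{proof}

\section{Evaluation of $\mu_u$ as a product}\label{S:product}

In this supplementary section we prove Theorem~\ref{T:product}. The arguments are condensed from those of Liu and Wood \cite[Sections 5, 7, 8 and 11]{LW}, and we give them in full. They do not use the series \eqref{E:series}.

\subsection{Finite sets $S$}
Suppose that $S$ is finite, and keep the notation of Section~\ref{S:setup}. For a surjection $\rho:F\ra H$ with kernel $N$, put $p(\rho)=\Prob(R=N\mid R\leq N)$. This is the probability that no $M\prec N$ contains all of $n+u$ independent uniform elements of $N$. If $M\prec N$ and $N/M$ is abelian, then $N/M$ is a simple $H$-module through $\rho$. For $G\in\cA_H\cup\cN$, let $b_G$ be the number of $M\prec N$ with $N/M\isom G$.

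\begin{lemma}\label{L:exact}
For each $G\in\cA_H$ there is an integer $m_G\geq0$ with $h_G^{m_G}=1+(h_G-1)b_G$, and
$$
p(\rho)=\prod_{G\in\cA_H}\prod_{i=1}^{m_G}\Bigl(1-\frac{h_G^{m_G-i}}{|G|^{n+u}}\Bigr)\prod_{G\in\cN}\Bigl(1-\frac{1}{|G|^{n+u}}\Bigr)^{b_G}.
$$
\end{lemma}

\begin{proof}
Choose $M_1,M_2,\ldots\prec N$, each not containing the intersection of the earlier ones, for as long as this is possible. Their intersection $D$ (which is $N$ if there are none) lies in every $M\prec N$. Since $(M_1\cap\dots\cap M_{j-1})M_j=N$ for each $j$, we have
$$
N/D=\prod_jG_j,\qquad G_j=N/M_j,
$$
compatibly with conjugation by $F$. Let $x_j\in G_j^{n+u}$ list the $j$th coordinates of our random elements of $N$. The $x_j$ are independent and uniform.

Let $M\prec N$. The restriction of $N/D\ra N/M$ to a factor $G_j$ has $F$-stable kernel and image, so it is trivial or an isomorphism. If $N/M$ is non-abelian, then exactly one restriction is an isomorphism, because different factors commute. Then $M=M_j$ for that $j$, and $M$ fails to contain all the random elements exactly when $x_j\neq1$.

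Now let $G\in\cA_H$, and identify with $G$ those factors $G_j$ that are isomorphic to it. Say there are $m_G$ of them. The $M\prec N$ with $N/M\isom G$ are then exactly the kernels of the maps $(y_j)\mapsto\sum c_jy_j$, where the sum is over these factors and $(c_j)$ is a non-zero vector over $\End_H(G)$. Two vectors give the same kernel exactly when they are proportional, so $b_G=(h_G^{m_G}-1)/(h_G-1)$. None of these kernels contains all the random elements exactly when the $m_G$ corresponding vectors $x_j\in G^{n+u}$ are linearly independent over $\End_H(G)$. This has probability $\prod_{k=0}^{m_G-1}(1-h_G^k|G|^{-n-u})$.

These conditions involve disjoint sets of the $x_j$, so their probabilities multiply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:product} for finite $S$]
Here $V_{S,H}=U_{S,H}$, and the convergence was shown in Section~\ref{S:mainproof}. We have
$$
\mu_{u,n}(U_{S,H})=\frac{1}{|\Aut(H)||H|^{n+u}}\sum_{\rho\in\Sur(F,H)}p(\rho),
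$$
and the sum has $g_n(H)|H|^n$ terms. So it suffices to show that $p(\rho)$ tends, uniformly in $\rho$, to the product over $\cA_H$ and $\cN$ in Equation~\eqref{E:product}.

Let $(E,\pi)\in\cE(S,H)$. Each of the $|\ker\pi|^n$ lifts $\phi:F\ra E$ of $\rho$ has an image that surjects onto $H$. A proper subgroup $E'$ with $\pi(E')=H$ contains the images of only $(|E'|/|H|)^n\leq2^{-n}|\ker\pi|^n$ lifts. Hence all but a proportion $O(2^{-n})$ of the lifts are surjective. Two surjective lifts have the same kernel exactly when they differ by an element of $\Aut_H(E,\pi)$, and this group acts freely on them. Therefore, uniformly in $\rho$,
\begin{equation}\label{E:blimit}
\frac{b_G}{|G|^{n+u}}\ra w(S,H,G),\quad\text{and for $G\in\cA_H$,}\quad\frac{h_G^{m_G}}{|G|^{n+u}}\ra(h_G-1)w(S,H,G).
\end{equation}
By Corollary~\ref{C:count}, only finitely many $G$ have $w(S,H,G)>0$, and all other $G$ have $b_G=0$ for every $n$. We can thus take the limit in Lemma~\ref{L:exact} one $G$ at a time. For $G\in\cN$ the limit is $e^{-w(S,H,G)}$. For $G\in\cA_H$ with $w(S,H,G)>0$, we have $m_G\ra\infty$, and the $i$th factor tends to the $i$th factor in Equation~\eqref{E:product}. That factor is $1+O(2^{-i})$ uniformly in $n$ and $\rho$, so the product over $i$ converges as required.
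\end{proof}

\subsection{Arbitrary sets $S$}
We reach the general case by exhausting $S$ with finite sets.

\begin{proof}[Proof of Theorem~\ref{T:product} for arbitrary $S$]
Let $T_j=S\cap S_j$, where we consider only $j$ so large that $H$ has level $T_j$. We have $X^{\bS}=\varprojlim_jX^{\bT_j}$, and a surjection between groups of order $|H|$ is an isomorphism. So the sets $U_{T_j,H}$ decrease to $V_{S,H}$, and $\mu_u(V_{S,H})=\lim_j\mu_u(U_{T_j,H})$.

For fixed $G$, the numbers $w(T_j,H,G)$ are non-decreasing in $j$ and eventually equal $w(S,H,G)$. If $G\in\cA_H$, then $|G|$ is a power of $h_G$, so by Equation~\eqref{E:blimit} the number $x=(h_G-1)w(T_j,H,G)$ is zero or an integer power of $h_G$. Hence
$$
\prod_{i\geq1}(1-xh_G^{-i})=\prod_{i\geq1}\max(0,1-xh_G^{-i}).
$$
It follows that for each $G\in\cA_H\cup\cN$, the factor belonging to $G$ in the formula for $\mu_u(U_{T_j,H})$ is non-increasing in $j$ and lies between $0$ and $e^{-w(T_j,H,G)/2}\leq1$. We may therefore exchange the limit in $j$ with the product over $G$, since both are infima. This proves Equation~\eqref{E:product}.

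The inclusions $V_{S,H}\subset U_{T_j,H}$ give $\limsup_n\mu_{u,n}(V_{S,H})\leq\mu_u(V_{S,H})$. So we may assume that $\mu_u(V_{S,H})>0$, and then $\sum_Gw(S,H,G)<\infty$ by the upper bound on the factors. If $X\in U_{T_j,H}\setminus V_{S,H}$, then for some $k>j$ the map $X^{\bT_k}\ra X^{\bT_j}\isom H$ has a non-trivial kernel $N$. Dividing by some $M\prec N$ gives a quotient $E$ of $X$ with $(E,\pi)\in\cE(S,H)$, and $E$ does not have level $T_j$ because $|E|>|H|$. By Equation~\eqref{E:moment}, the probability that $X_{u,n}$ surjects onto a given $E$ is at most
$$
\frac{1}{|\Aut(E)||E|^u}\leq\frac{1}{|\Aut_H(E,\pi)||\ker\pi|^u|H|^u}.
$$
Summing over $(E,\pi)\in\cE(S,H)\setminus\cE(T_j,H)$, we find that for all $n$,
$$
\mu_{u,n}(V_{S,H})\geq\mu_{u,n}(U_{T_j,H})-|H|^{-u}\sum_G\bigl(w(S,H,G)-w(T_j,H,G)\bigr).
$$
Let $n\ra\infty$ and then $j\ra\infty$. The last sum tends to $0$ by dominated convergence, so $\liminf_n\mu_{u,n}(V_{S,H})\geq\mu_u(V_{S,H})$.
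\end{proof}

\end{document}
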